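# Good product expansions in $p$-adic groups: the exact range of primes and a criterion for wild elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Spice expanded tame elements of a reductive $p$-adic group into products of good elements, assuming that enough good elements exist. Fintzen verified this assumption when $p$ does not divide the order of the Weyl group. For every tame group over a local field we determine exactly the primes for which it holds. At those primes we show that the expansion can be taken finite. We also decide from eigenvalues which elements, including wild and non-semisimple ones, have an expansion to a prescribed precision. Finally, we prove uniqueness with no hypothesis on the group or on $p$.

## 1. Introduction

### 1.1 Definitions

Let $F$ be a complete discretely valued field with integers $\mathcal O$, uniformizer $\varpi$ of valuation $1$, and perfect residue field $k$ of characteristic $p>0$. Let $K\subset\bar F$ be the maximal tamely ramified extension, $\Gamma=\operatorname{Aut}(\bar F/F)$, and $\mathcal F\subset K^\times$ the group of Teichmüller representatives.

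A *level* $r$ is a positive real number or a symbol $d+$ with $d\ge0$, where "$\ge d+$" means "$>d$". Put
$$U_r=\{u\in\bar F^\times:\operatorname{ord}(u-1)\ge r\},\qquad V_r=U_r\cap K.$$

Let $G$ be a connected reductive $F$-group, with scheme-theoretic centre $Z$, maximal central torus $Z^\circ$ and absolute Weyl group $W$. Write $G_{x,r}\subset G(F)$ for the Moy–Prasad groups and $G_r=\bigcup_xG_{x,r}$.

A group is *tame* if it splits over $K$. An element is *tame* if it lies in a tame $F$-torus. An element $g$ is *bounded modulo centre* if the eigenvalues of $\operatorname{Ad}(g)$ are units.

We recall [AS, Definitions 6.1, 6.3, 6.4, 6.8].

* An element of $G(F)$ is *good of depth $0$* if its image in $G/Z^\circ$ is semisimple with all character values in $\mathcal F$.
* It is *good of depth $d>0$* if it lies in $S_d\smallsetminus S_{d+}$ for an $F$-torus $S$ that is tame modulo $Z^\circ$, and each of its root values $a$ satisfies $a=1$ or $\operatorname{ord}(a-1)=d$.
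* A torus $S$ has *property (Gd)* if, for all $d>0$, every non-trivial coset in $S_d/S_{d+}$ contains a good element of depth $d$.
* A *good sequence* $(\gamma_i)$ consists of elements of one $F$-torus that is tame modulo $Z^\circ$, each $\gamma_i$ being $1$ or good of depth $i$. (The sequences we construct lie in tame tori.) Put $\gamma_{<r}=\prod_{i<r}\gamma_i$ and $C^{(r)}=\bigl(\bigcap_{i<r}C_G(\gamma_i)\bigr)^\circ$.
* A good sequence is a *normal $r$-approximation* to $\gamma$ if $\gamma\in C^{(r)}(F)\cap\gamma_{<r}G_{x,r}$ for some $x$ in the building of $C^{(r)}$.

The supercuspidal character formula of [AS2] applies at elements having such an approximation.

### 1.2 Previous results

Adler and Spice [AS, Lemma 8.1] construct normal approximations to tame elements that are bounded modulo centre. They assume (Gd), and that $(G/Z^\circ)_{0+}$ lies in the image of $G_{0+}$. They prove uniqueness [AS, Proposition 8.4] under four hypotheses (A)–(D) on $G$ and $F$, and remark that a root-value calculation suffices for semisimple elements. Spice [Sp] later defined versions of the groups $C^{(r)}$ intrinsically for semisimple elements.

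The best existence theorem I know of is Fintzen's [Fi, Theorem 3.6]: for a tame group over a local field, (Gd) holds if $p\nmid|W|$. Under that hypothesis all tori are tame. I know of no earlier general criterion for wild elements.

### 1.3 New results

For $g\in G(\bar F)$, let $\operatorname{Ev}(g)\subset\bar F^\times$ be the group generated by the eigenvalues of $g$ in a faithful representation. It equals $\{\chi(g_s):\chi\in X^*(T)\}$ for any torus $T$ containing the semisimple part $g_s$. Call $g$ **$r$-tame** if
$$\operatorname{Ev}(g)\subset K^\times U_r .$$

For tame $G$, fix a central extension $\pi:\hat G\to G$ by a tame induced torus such that $p\nmid|\pi_1(\hat G_{\rm der})|$. A tame $z$-extension always works, and one can take $\hat G=G$ if $p\nmid|\pi_1(G_{\rm der})|$. Every $\gamma\in G(F)$ has a lift $\hat\gamma\in\hat G(F)$.

**Theorem A.** *Let $G$ be tame, of absolute semisimple rank $\ell$. Consider the following statements.*

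1. *$p$ is a good prime for the root system of $G$, and $p\nmid|Z/Z^\circ|$.*
2. *Every tame maximal $F$-torus has property (Gd).*
3. *Every tame element that is bounded modulo centre has a normal $r$-approximation for every level $r$.*
4. *Every such element is a finite product $\gamma_0\gamma_{d_1}\cdots\gamma_{d_m}$ of the terms of a good sequence, with $m\le\ell$.*
5. *For every level $r$ and **every** $\gamma\in G(F)$ bounded modulo centre, $\gamma$ has a normal $r$-approximation if and only if $\hat\gamma$ is $r$-tame.*

*Then (1) implies (2)–(5). If $k$ is finite or $G$ is quasi-split, all five statements are equivalent.*

The ranges of primes compare as follows.

| Tame forms of | $p\nmid\lvert W\rvert$ | Condition (1) |
|---|---|---|
| $\mathrm{GL}_n$, $\mathrm{PGL}_n$ | $p>n$ | all $p$ |
| $\mathrm{SL}_n$ | $p>n$ | $p\nmid n$ |
| $B_n$, $C_n$, $D_n$ | $p>n$ | $p>2$ |
| $E_6$ | $p>5$ | $p>3$ |
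| $E_7$ | $p>7$ | $p>3$ |
| $E_8$ | $p>7$ | $p>5$ |

For an example of (5), let $a\ge0$ be an integer. The element $1+\varpi^{a}\varpi^{1/p}$ of $F(\varpi^{1/p})^\times\subset\mathrm{GL}_p(F)$ has a normal $r$-approximation exactly when $r\le a+1/p$.

The lift in (5) is needed. The image of $\varpi^{1/p}$ in $\mathrm{PGL}_p(F)$ is $r$-tame for all $r$, but its lift is $r$-tame for no $r$.

At the remaining primes, and for wild groups, there is an exact criterion for each torus. A *maximal tame torus* means an $F$-torus that is a maximal split torus of $G_K$.

**Theorem B.** *Let $G$ and $p$ be arbitrary. Let $S$ be a maximal tame torus and $\Phi$ its set of non-zero weights on $\operatorname{Lie}G$. Consider:*

* (a) *$X^*(S)/\mathbb Z\Psi$ has no $p$-torsion for every $\Gamma$-stable subset $\Psi\subset\Phi$.*
* (b) *$S$ has property (Gd).*
* (c) *Every $\gamma\in S(F)$ bounded modulo centre is a product $\gamma_0\gamma_{d_1}\cdots\gamma_{d_m}$ of the terms of a good sequence in $S(F)$, with $m\le\operatorname{rank}\mathbb Z\Phi$ and each $\gamma_{d_j}$ non-central.*
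* (d) *Every such $\gamma$ has a normal $r$-approximation for every level $r$.*

*Then (a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). If $Z^\circ$ is tame, all four are equivalent.*

For example, the unramified Coxeter torus of $G_2$ satisfies (a) at the bad prime $2$, because every non-empty stable $\Psi$ spans a sublattice of index $1$ or $3$.

The treatment of wild elements rests on the next theorem.

**Theorem C.** *Suppose that $G$ is tame, satisfies (1), and has $p\nmid|\pi_1(G_{\rm der})|$. Then for every level $r$,*
$$G_r=\{g\in G(F):\operatorname{Ev}(g)\subset U_r\}.$$

**Theorem D.** *Let $G$, $p$ and $\gamma\in G(F)$ be arbitrary, and let $(\gamma_i)$ and $(\gamma_i')$ be normal $r$-approximations to $\gamma$. For each level $t\le r$ they define the same group $H=C^{(t)}$, and*
$$z_t:=\gamma_{<t}^{-1}\gamma'_{<t}\in Z(H)(F)\cap H_t .$$

Since $\gamma_i^{-1}\gamma_i'=z_i^{-1}z_{i+}$, with $z_0=1$, this gives every conclusion of [AS, Proposition 8.4] without Hypotheses (A)–(D).

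## 2. Preliminaries

We use the following facts from [AS, §§3–4]. None depends on Hypotheses (A)–(D).

**(M1)** If $E/F$ is finite separable, then $G_r\subset G(E)_r\cap G(F)$, with equality if $E/F$ is tame [AS, Lemma 3.9]. Passing to a splitting field, it follows that a tame torus $S\subset G$ satisfies $S_r=\operatorname{Hom}_\Gamma(X^*(S),V_r)\subset G_r$.

**(M2)** Let $G$ be split, with split maximal torus $T$ and Chevalley root homomorphisms $u_\alpha$. Identify the apartment of $T$ with $X_*(T)\otimes\mathbb R$. For $d>0$, the group $G_{x,d}$ consists of the products
$$t\prod_\alpha u_\alpha(c_\alpha),\qquad t\in T_d,\quad \operatorname{ord}c_\alpha+\langle\alpha,x\rangle\ge d$$
[AS, Remark 3.4].

**(M3)** Every connected reductive $F$-group is quasi-split over $F^{\rm un}$ [AS, §3.2]. Every tame $F$-torus lies in a maximal tame torus [AS, Lemma 4.5].

**(M4)** If $z\in Z(F)$ and $zG_{x,r}$ meets $G_r$, then $z\in G_{x,r}$ [AS, Lemma 3.13].

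**(M5)** For $H=C^{(r)}$ and $x$ in its building, $G_{x,r}\cap H(F)=H_{x,r}$ [AS, Proposition 4.6].

By (M5), a good sequence is a normal $r$-approximation to $\gamma$ if and only if
$$\gamma_{<r}^{-1}\gamma\in (C^{(r)})_r .\tag{2.1}$$
As noted after [AS, Definition 6.8], it is then also a normal $t$-approximation for all $t\le r$.

Let $(X,\Phi,Y,\Phi^\vee)$ be the absolute root datum of $G$. The prime $p$ is good if and only if $\mathbb Z\Phi/\mathbb Z\Psi$ has no $p$-torsion for all $\Psi\subset\Phi$. Equivalently, $p$ divides no coefficient of the highest root of any component. The good primes of $\Phi$ and $\Phi^\vee$ agree.

The torsion subgroups of $X/\mathbb Z\Phi$ and $Y/\mathbb Z\Phi^\vee$ have orders $|Z/Z^\circ|$ and $|\pi_1(G_{\rm der})|$. Hence (1) is equivalent to
$$X/\mathbb Z\Psi\text{ has no $p$-torsion for all }\Psi\subset\Phi.\tag{P}$$
The conditions on $p$ in Theorem C are equivalent to (P) together with
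$$Y/\mathbb Z\Psi^\vee\text{ has no $p$-torsion for all }\Psi\subset\Phi.\tag{P$^\vee$}$$
Herpel [He] calls such a prime *pretty good*. Both conditions pass to connected reductive subgroups of maximal rank.

## 3. Depth and eigenvalues

### 3.1 Leading terms

Let $G$ be split, and fix $T$ and $x$ as in (M2). Choose a closed embedding $\rho$ of the Chevalley $\mathcal O$-model of $G$ in $\mathrm{GL}_n$, such that the standard basis consists of $T$-weight vectors, of weights $\mu_1,\dots,\mu_n$. For $B\in M_n(F)$ put
$$v(B)=\min_{a,b}\bigl(\operatorname{ord}B_{ab}+\langle\mu_a-\mu_b,x\rangle\bigr).$$

Suppose $v(B)\ge d$, and put $n_{ab}=d-\langle\mu_a-\mu_b,x\rangle$. Define $[B]_d\in M_n(k)$ as follows: its $(a,b)$ entry is the residue of $\varpi^{-n_{ab}}B_{ab}$ if $n_{ab}\in\mathbb Z$, and is $0$ otherwise. The map $B\mapsto[B]_d$ is additive, and it vanishes exactly when $v(B)>d$. Matrix multiplication gives
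$$v(BB')\ge v(B)+v(B'),\qquad [BB']_{d+d'}=[B]_d[B']_{d'} .\tag{3.1}$$

Let $e_j(B)$ be the sum of the principal $j\times j$ minors. In each monomial of $e_j$ the numbers $n_{ab}$ add up to $jd$. Therefore
$$\operatorname{ord}e_j(B)\ge jd,\quad\text{with equality if }e_j([B]_d)\ne0 .\tag{3.2}$$

Let $\mathsf G$ be the special fibre over $\bar k$, with maximal torus $\mathsf T$, Lie algebra $\mathfrak g$ and root vectors $E_\alpha$. For $a\in\mathbb R/\mathbb Z$, let $\mathfrak g(a)$ be the sum of the weight spaces whose weight $\mu$ satisfies $\langle\mu,x\rangle\equiv a$. This is a Lie algebra grading. Let $\mathsf G(0)$ be the connected reductive subgroup generated by $\mathsf T$ and the root groups with $\langle\alpha,x\rangle\in\mathbb Z$. It has Lie algebra $\mathfrak g(0)$ and preserves the grading.

We have $\rho(u_\alpha(c))=1+\sum_{j\ge1}c^jN_{\alpha,j}$. Here $N_{\alpha,j}$ is integral and shifts weights by $j\alpha$, and $N_{\alpha,1}$ reduces to $d\rho(E_\alpha)$.

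Write $g\in G_{x,d}$, with $d>0$, as in (M2), and expand $\rho(g)$. All non-linear terms have $v\ge2d$. So
$$v(\rho(g)-1)\ge d,\qquad[\rho(g)-1]_d=d\rho(\xi(g)),\qquad \xi(g)=\xi_0+\sum_\alpha\bar c_\alpha E_\alpha\in\mathfrak g(d).\tag{3.3}$$
Here $\bar c_\alpha$ is the residue of $\varpi^{\langle\alpha,x\rangle-d}c_\alpha$, and $\xi_0\in\operatorname{Hom}(X,k)$ sends $\chi$ to the residue of $\varpi^{-d}(\chi(t)-1)$. Each is $0$ when the exponent is not an integer.

**Lemma 3.1.** *For any $G$, if $g\in G_r$ then $\operatorname{Ev}(g)\subset U_r$.*

*Proof.* By (M1) we may assume that $G$ is split. After conjugation, $g\in G_{x,d}$ for some real $d\ge r$ and some $x$ in the apartment of $T$. By (3.2) and (3.3), all eigenvalues of $\rho(g)-1$ have valuation at least $d$. ∎

The next lemma is the tangent-space argument of Richardson [Ri] and Vinberg [Vi]. It does not require the order of the grading to be prime to $p$.

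**Lemma 3.2.** *Suppose that $p$ is pretty good and $\xi\in\mathfrak g(d)$ is nilpotent. Then there are $h\in\mathsf G(0)(\bar k)$ and $\lambda\in Y$ such that $\operatorname{Ad}(h)\xi$ lies in the span of the $E_\alpha$ with $\langle\alpha,\lambda\rangle>0$.*

*Proof.* In pretty good characteristic, centralizers of closed subgroup schemes are smooth [He, Theorem 1.1]. This includes the centralizer of any $\eta\in\mathfrak g$, which is the centralizer of the height-one subgroup scheme attached to the restricted subalgebra generated by $\eta$. Hence $T_\eta(\mathsf G\eta)=[\mathfrak g,\eta]$.

Let $\Omega$ be the reduced variety $\mathsf G\xi\cap\mathfrak g(d)$. For $\eta\in\Omega$,
$$T_\eta\Omega\subset[\mathfrak g,\eta]\cap\mathfrak g(d)=[\mathfrak g(0),\eta]\subset T_\eta(\mathsf G(0)\eta).$$
So every $\mathsf G(0)$-orbit in $\Omega$ is open, and therefore also closed.

Nilpotent $\mathsf G$-orbits are stable under non-zero scalars [Ja, Lemma 2.10]. Thus the connected set $\bar k^\times\xi$ lies in $\Omega$, hence in $\mathsf G(0)\xi$. So $0$ lies in the closure of $\mathsf G(0)\xi$. By the Hilbert–Mumford criterion, some cocharacter of $\mathsf G(0)$ contracts $\xi$ to $0$. Conjugate this cocharacter into $\mathsf T$. ∎

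### 3.2 Proof of Theorem C

One inclusion is Lemma 3.1. For the other, suppose $\operatorname{Ev}(g)\subset U_r$. Since $\operatorname{Ev}(g)$ is finitely generated, we may assume that $r$ is real. By (M1) we may replace $F$ by finite tame extensions, so we assume that $G$ is split.

*Step 1: $g\in G_{0+}$.* The characteristic polynomial of $\rho(g)$ is integral, and $1$ is the only root of its reduction. So $R=\mathcal O[\rho(g)]$ is finite over $\mathcal O$ and $(\rho(g)-1)^n\in\varpi R$. Consequently $g$ generates a bounded group and $g^{p^j}\to1$. In particular $g$ fixes a point $x$ of the building.

The Kottwitz homomorphism $\kappa:G(F)\to Y/\mathbb Z\Phi^\vee$ has open kernel, and $G_{x,0}=\operatorname{Stab}(x)\cap\ker\kappa$ [HR, Proposition 3]. The element $\kappa(g)$ has $p$-power order, so it vanishes by (P$^\vee$). Hence $g\in G_{x,0}$.

The image of $g$ in the reductive quotient at $x$ has $p$-power order. After a finite unramified extension it therefore lies in the unipotent radical of a Borel subgroup. Then $g\in G_{y,0+}$ for $y$ in the corresponding alcove.

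*Step 2: the depth is attained.* Suppose $g\notin G_r$, and put $d=\sup\{t:g\in G_t\}$, so that $0<d\le r$. There are conjugates of $g$ in groups $G_{x_j,d_j}$, with $d_j\to d$ and $x_j$ in the apartment of $T$. As $T(F)$ acts cocompactly on the apartment, we may assume $x_j\to x$.

The valuation is discrete, so (M2) gives $G_{x_j,d_j}\subset G_{x,d}$ for large $j$. We may therefore assume $g\in G_{x,d}$. It follows that $d<r$, and by definition $g\notin G_{d+}$.

*Step 3: increasing the depth.* Put $B=\rho(g)-1$. Its eigenvalues have valuation $>d$, so $\operatorname{ord}e_j(B)>jd$ for all $j\ge1$. By (3.2), $[B]_d$ is nilpotent. By (3.3), so is $\xi(g)$.

Choose $h$ and $\lambda$ as in Lemma 3.2. After a finite unramified extension, $h$ is a product of elements of $\mathsf T(k)$ and elements $u_\alpha(\bar c)$ with $\bar c\in k$ and $\langle\alpha,x\rangle\in\mathbb Z$. Lift these factors to $T(\mathcal O)$ and to $u_\alpha(c\varpi^{-\langle\alpha,x\rangle})$ respectively, and let $\tilde h\in G_{x,0}$ be the product of the lifts.

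Then $[\rho(\tilde h)^{\pm1}]_0=\rho(h)^{\pm1}$. By (3.1), (3.3) and the injectivity of $d\rho$,
$$\xi(\tilde hg\tilde h^{-1})=\operatorname{Ad}(h)\xi(g).$$

Replace $g$ by $\tilde hg\tilde h^{-1}$. In its factorization (M2) we now have $t\in T_{d+}$. Moreover each root $\alpha$ satisfies $\operatorname{ord}c_\alpha+\langle\alpha,x\rangle>d$ or $\langle\alpha,\lambda\rangle>0$. Thus $g\in G_{x+\varepsilon\lambda,\,d+}$ for small $\varepsilon>0$, as in the treatment of degenerate cosets in [MP]. By (M1), this contradicts $g\notin G_{d+}$. ∎

## 4. Uniqueness

In this section $G$ and $p$ are arbitrary.

**Lemma 4.1.** *Let $(\gamma_i)$ be a normal $r$-approximation to $\gamma$. Let $s\in G(\bar F)$ be the semisimple part of $\gamma$, and $T$ any maximal torus of $G_{\bar F}$ containing $s$. Then $\gamma_i\in T$ for all $i<r$, and for each level $t\le r$:*

1. *$\operatorname{Ev}(\gamma_{<t}^{-1}s)\subset U_t$;*
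2. *$C^{(t)}$ is generated by $T$ and the root groups of the roots $\alpha$ with $\alpha(s)\in U_t$.*

*Proof.* The connected reductive group $C^{(r)}$ has maximal rank, contains $s$, and contains the $\gamma_i$ in its centre. Suppose first that $T\subset C^{(r)}$, so that $\gamma_i\in T$.

The semisimple part of $\gamma_{<r}^{-1}\gamma$ is $\gamma_{<r}^{-1}s$. So Lemma 3.1 gives assertion 1 for $t=r$. It follows for all $t\le r$, because $\operatorname{Ev}(\gamma_i)\subset U_i$ for $i>0$.

The group $C^{(t)}$ is generated by $T$ and the root groups with $\alpha(\gamma_i)=1$ for all $i<t$. Such roots satisfy $\alpha(s)\in U_t$, by assertion 1. For any other root, let $i<t$ be minimal with $\alpha(\gamma_i)\neq1$. Goodness gives $\operatorname{ord}(\alpha(\gamma_i)-1)=i$, also when $i=0$. Since $\alpha(s)\in\alpha(\gamma_i)U_{i+}$, we get $\operatorname{ord}(\alpha(s)-1)=i<t$. This proves assertion 2.

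In particular $C_G(s)^\circ\subset C^{(r)}$. So every maximal torus containing $s$ lies in $C^{(r)}$, and our supposition on $T$ was no restriction. ∎

*Proof of Theorem D.* By Lemma 4.1, $H=C^{(t)}$ depends only on $\gamma$. Both $\gamma_{<t}$ and $\gamma'_{<t}$ are central in $H$, so $z_t$ is central. By (2.1), $(\gamma'_{<t})^{-1}\gamma\in H_{x,t}$ for some $x$, and
$$z_t\,(\gamma'_{<t})^{-1}\gamma=\gamma_{<t}^{-1}\gamma\in H_t.$$
Now (M4), applied to $H$, gives $z_t\in H_{x,t}$. ∎

*Remark.* The uniqueness proof in [AS] passes through [AS, Lemma 7.1], which can fail as stated even under (A)–(D). Take split $G_2$ over $\mathbb F_4((\varpi))$, and $\gamma\in T_1$ whose leading term is an isomorphism $X/2X\to\mathbb F_4$. Then $\gamma$ is good with centralizer $T$. Yet a representative of $-1\in W$ conjugates $\gamma$ to $\gamma^{-1}\in\gamma T_{1+}$. We do not use that lemma.

## 5. Tame tori

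### 5.1 Lifting lemmas

Put $\Delta=\operatorname{Gal}(K/F)$ and $L_d=V_d/V_{d+}$ for $d>0$. A *tame module* is a finitely generated abelian group with a continuous action of $\Delta$.

**Lemma 5.1.**

* (i) *Let $Q$ be a tame module killed by $p$. Then $H^1(\Delta,Q\otimes L_d)=0$ for all $d>0$. If $Q\ne0$, then $(Q\otimes L_d)^\Delta\ne0$ for arbitrarily large $d$.*
* (ii) *Let $M$ be a tame module without $p$-torsion. Then $\operatorname{Hom}_\Gamma(M,K^\times)\to\operatorname{Hom}_\Gamma(M,K^\times/V_r)$ is surjective. In particular, so is $\operatorname{Hom}_\Gamma(M,V_d)\to\operatorname{Hom}_\Gamma(M,L_d)$.*
* (iii) *If $N'\subset N$ are tame modules and $N/N'$ has no $p$-torsion, then $\operatorname{Hom}_\Gamma(N,V_r)\to\operatorname{Hom}_\Gamma(N',V_r)$ is surjective.*

*Proof.* Let $E\subset K$ be a finite Galois extension of $F$ through whose Galois group the actions factor. Let $I$ be its inertia group, $e=|I|$, and $k_E$ its residue field. Let $L_{d,E}\subset L_d$ be the image of $V_d\cap E$. It is $\mathfrak p_E^j/\mathfrak p_E^{j+1}$ if $d=j/e$ with $j\in\mathbb Z$, and zero otherwise.

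(i) The module $Q\otimes L_{d,E}$ is a $k_E$-vector space with a semilinear action. By Galois descent its $I$-invariants have the form $Q_0\otimes_kk_E$, where $Q_0$ is the space of $\operatorname{Gal}(E/F)$-invariants. As $p\nmid e$, the normal basis theorem gives $H^1(E/F,Q\otimes L_{d,E})=0$. Pass to the limit over $E$.

The group $I$ acts on $\mathfrak p_E^j/\mathfrak p_E^{j+1}$ by $\omega^j$, for a faithful character $\omega:I\to k_E^\times$. If $Q\ne0$, some $\omega^{-j}$ occurs in $Q\otimes k_E$, and then $Q_0\ne0$ for $d=j/e$. Only the class of $j$ modulo $e$ matters, so $d$ can be arbitrarily large.

(ii) and (iii). In (iii) put $M=N/N'$. The group $V_r$ is uniquely divisible by integers prime to $p$. Hence $\operatorname{Ext}^1_{\mathbb Z}(M,V_r)=0$, and homomorphisms $M\to V_r$ kill torsion.

The module $\operatorname{Hom}(M,V_r\cap E)$ is complete for a filtration with graded pieces $\operatorname{Hom}(M,\mathbb F_p)\otimes L_{d,E}$. By successive approximation its $H^1$ vanishes. Therefore $H^1(\Delta,\operatorname{Hom}(M,V_r))=0$. Both assertions now follow from the long exact sequences. ∎

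### 5.2 Proof of Theorem B

Write $X=X^*(S)$. For a $\Gamma$-stable $\Psi\subset\Phi$ put
$$S_d^\Psi=\operatorname{Hom}_\Gamma(X/\mathbb Z\Psi,V_d)\subset S_d,\qquad Y_\Psi=\operatorname{Hom}(X/\mathbb Z\Psi,\mathbb F_p)\subset Y_\emptyset .$$
An element $u\in S_d$ has a leading term
$$\bar u\in\operatorname{Hom}_\Gamma(X,L_d)=(Y_\emptyset\otimes L_d)^\Gamma.$$
The set $\Psi(\bar u)=\Phi\cap\ker\bar u$ is $\Gamma$-stable, and $\bar u\in(Y_{\Psi(\bar u)}\otimes L_d)^\Gamma$. If $\bar u\neq0$, then $u$ is good of depth $d$ exactly when $u\in S_d^{\Psi(\bar u)}$.

**(a)$\Rightarrow$(b).** By Lemma 5.1(ii), for every $\Gamma$-stable $\Psi$ the map
$$S_d^\Psi\longrightarrow(Y_\Psi\otimes L_d)^\Gamma\tag{5.1}$$
is surjective. Apply this with $\Psi=\Psi(\bar u)$. (This step is analogous to Kaletha's Howe factorization of characters [Ka, §3.6].)

**(a)$\Rightarrow$(c).** We first split off a factor of depth $0$. Let $A\subset S$ be the maximal split central torus of $G$, and $X'=\ker(X\to X^*(A))$.

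The homomorphism $\chi\mapsto\operatorname{ord}\chi(\gamma)$ is $\Gamma$-invariant and kills $\Phi$. So it lies in $X_*(A)\otimes\mathbb Q$ and kills $X'$. Thus $\gamma$ maps $X'$ equivariantly into $\mathcal O_K^\times=\mathcal F\times V_{0+}$.

By Lemma 5.1(iii), the second component of this map extends to some $u\in S_{0+}$. Then $g_0=\gamma u^{-1}$ maps $X'$ into $\mathcal F$. As $A\subset Z^\circ$, the element $g_0$ is good of depth $0$.

The jumps of the filtration of $S$ lie in $\frac1e\mathbb Z$ for some $e$. For $d=1/e,2/e,\dots$ we construct factorizations in $S(F)$,
$$\gamma=g_0g_1\cdots g_m\,u,\qquad u\in S_d,$$
with two properties:

* $g_i$ is good of depth $d_i$, where $0=d_0<d_1<\dots<d_m<d$;
* with $\Psi_0=\Phi$ and $\Psi_i=\Psi(\bar g_i)$ for $i\ge1$, the subspaces $\Sigma_i=Y_{\Psi_0}+\dots+Y_{\Psi_i}$ increase strictly.

We have such a factorization for $d=1/e$, with $m=0$. To pass from $d$ to $d+1/e$, distinguish two cases.

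*Case 1: $\bar u\in\Sigma_m\otimes L_d$.* Apply Lemma 5.1(i) to the kernel of $\bigoplus_iY_{\Psi_i}\to\Sigma_m$. It shows that $\bar u$ is a sum of elements of the groups $(Y_{\Psi_i}\otimes L_d)^\Gamma$. By (5.1) there are $h_i\in S_d^{\Psi_i}$ with $u\equiv h_0\cdots h_m \pmod{S_{d+}}$. Replace each $g_i$ by $g_ih_i$, and $u$ by $u(h_0\cdots h_m)^{-1}$.

For $i\ge1$, the new $g_i$ has the same leading term and still lies in $S_{d_i}^{\Psi_i}$, so it is good. The homomorphism $h_0:X/\mathbb Z\Phi\to V_d$ kills torsion, which has order prime to $p$. So $h_0$ lies in a central subtorus, and the image of $g_0$ in $G/Z^\circ$ is unchanged.

*Case 2: $\bar u\notin\Sigma_m\otimes L_d$.* By (b), choose a good $g_{m+1}\in uS_{d+}$, and replace $u$ by $g_{m+1}^{-1}u$. Since $\bar u\in Y_{\Psi_{m+1}}\otimes L_d$, we have $\Sigma_{m+1}\ne\Sigma_m$.

At every stage,
$$m\le\dim Y_\emptyset-\dim Y_\Phi=\operatorname{rank}\mathbb Z\Phi.$$
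So Case 2 occurs only finitely often. As $d\to\infty$, $u$ tends to $1$ and each $g_i$ converges. The corrections to $g_i$ lie in the closed group $S^{\Psi_i}_{d_i+1/e}$, so the limits are good. For $i\geq1$ they are non-central, because $\Psi_i\ne\Phi$.

**(c)$\Rightarrow$(d).** We have $S\subset C^{(r)}$ and $\gamma_{<r}^{-1}\gamma\in S_r$. Apply (M1) and (2.1).

**Necessity of (a).** Suppose that $\Psi$ is $\Gamma$-stable and $X/\mathbb Z\Psi$ has $p$-torsion. Put $\Lambda=X\cap\mathbb Q\Psi$ and $Y'=\operatorname{Hom}(X/\Lambda,\mathbb F_p)$. Then $Y'\subsetneq Y_\Psi$.

By Lemma 5.1(i), choose $d$ with $((Y_\Psi/Y')\otimes L_d)^\Gamma\ne0$, and so large that $U_d$ contains no non-trivial root of unity. By Lemma 5.1(i) again, a non-zero invariant lifts to $(Y_\Psi\otimes L_d)^\Gamma$. By Lemma 5.1(ii) with $M=X$, it lifts further to some $u\in S_d$. Thus
$$\alpha(u)\in U_{d+}\ \text{ for all }\alpha\in\Psi,\qquad\chi(u)\notin U_{d+}\ \text{ for some }\chi\in\Lambda .$$
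It follows that
$$\text{no }z\in uS_{d+}\text{ satisfies }\alpha(z)=1\text{ for all }\alpha\in\Psi.\tag{5.2}$$
Indeed, for such a $z$, the value $\chi(z)$ would be a root of unity in $U_d\smallsetminus U_{d+}$. A good element in $uS_{d+}$ would violate (5.2), so (b) fails.

Now assume that $Z^\circ$ is tame, and suppose that $u$ has a normal $(d+)$-approximation $(\gamma_i)$. Put $z=\gamma_{<d+}$ and $H=C^{(d+)}$. Apply Lemma 4.1 with a maximal torus containing $S$. It shows that $S\subset H$, that $\operatorname{Ev}(z^{-1}u)\subset U_{d+}$, and that each $\alpha\in\Psi$ is a weight of $S$ on $\operatorname{Lie}H$.

The central element $z$ of $H$ lies in a tame torus of $H$. That torus is $H(K)$-conjugate into $S$, so $z\in S(F)$. Then $z$ violates (5.2). Hence (d) fails. ∎

The bound on $m$ is optimal. In a split maximal torus, choose $\gamma$ whose values on the $\ell$ simple roots have distinct finite positive depths. By Lemma 4.1, the groups $C^{(t)}$ drop at each of these depths, so $\ell$ factors of positive depth are needed.

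## 6. Proof of Theorem A

Since (1) is equivalent to (P), Theorem B and (M3) show that (1) implies (2), (3) and (4).

To prove (5) we must control wild inertia. The next lemma is in the spirit of Steinberg's results on torsion primes [St].

**Lemma 6.1.** *Assume* (P$^\vee$)*. Let $\theta$ be a homomorphism from $X$ to an abelian group. If $w\in W$ has $p$-power order and $\theta\circ w=\theta$, then $w$ is a product of reflections in roots belonging to $\ker\theta$.*

*Proof.* Write $w=s_{\beta_1}\cdots s_{\beta_m}$ with linearly independent roots $\beta_i$ [Ca, Lemmas 2 and 3]. By (P$^\vee$), the coroots $\beta_i^\vee$ are part of a basis of $Y\otimes\mathbb Z_{(p)}$. Choose $\chi_i\in X\otimes\mathbb Z_{(p)}$ with $\langle\chi_i,\beta_j^\vee\rangle=\delta_{ij}$. Then
$$(1-w)\chi_i=s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i\in\beta_i+\sum_{j<i}\mathbb Z\beta_j .$$
By induction, $\beta_i\in(1-w)X\otimes\mathbb Z_{(p)}$ for every $i$. As $\theta$ kills $(1-w)X$, the element $\theta(\beta_i)$ has finite order prime to $p$.

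Let $q$ be the order of $w$. Since $\beta_i\in(1-w)X\otimes\mathbb Q$, we have $\sum_{j=0}^{q-1}w^j\beta_i=0$. Applying $\theta$ shows that $q$ kills $\theta(\beta_i)$. As $q$ is a power of $p$, we conclude that $\beta_i\in\ker\theta$. ∎

**Proposition 6.2.** *Let $G$ be tame and $p$ pretty good. If $\gamma\in G(F)$ is bounded modulo centre and $r$-tame, then it has a normal $r$-approximation. This can be chosen in a tame maximal torus, with all non-trivial terms of positive depth non-central.*

*Proof.* The semisimple part $s\in G(\bar F)$ of $\gamma$ is fixed by $\Gamma$. It lies in $T(\bar F)$ for some maximal $F$-torus $T$, possibly wild. This is clear in characteristic $0$.

In characteristic $p$, we have $s^q=\gamma^q\in G(F)$ for a large power $q$ of $p$. Choose $T$ containing $s^q$. The elements $s$ and $s^q$ have the same eigenspaces in a faithful representation. So $s$ centralizes $T$, and therefore lies in it.

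*Step 1: a tame subgroup containing $\gamma$.* Put $X=X^*(T)$. Since $\gamma$ is $r$-tame, evaluation at $s$ defines a $\Gamma$-equivariant homomorphism
$$\theta:X\to K^\times U_r/U_r=K^\times/V_r .$$
The set $\Psi=\Phi\cap\ker\theta$ is a closed, symmetric, $\Gamma$-stable subsystem. Let $H\supset T$ be the connected reductive $F$-subgroup with root system $\Psi$. It contains $C_G(s)^\circ$, which contains $\gamma$ [Bo, 11.12].

Since $G$ splits over $K$, the wild inertia group $\operatorname{Aut}(\bar F/K)$ acts on $X$ through a $p$-subgroup of $W$. It acts trivially on the target of $\theta$. By Lemma 6.1, it acts on $X$ through the Weyl group of $H$. Hence it acts trivially on $X/\mathbb Z\Psi$ and on the based root datum of $H$.

As $H_K$ is quasi-split, it follows that $H$ is tame. By (M3), $H$ contains a tame maximal $F$-torus $S$.

*Step 2: a tame approximation to $s$.* The tame module $X/\mathbb Z\Psi$ has no $p$-torsion. By Lemma 5.1(ii), $\theta$ lifts to
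$$z\in\operatorname{Hom}_\Gamma(X/\mathbb Z\Psi,K^\times)\subset Z(H)(F)\subset S(F)\cap T(F).$$
Then $\operatorname{Ev}(z^{-1}s)\subset U_r$. In particular $z$ is bounded modulo centre.

By Theorem B, $z$ is the product of a finite good sequence $(\gamma_i)$ in $S(F)$ whose non-trivial terms of positive depth are non-central. This sequence is a normal $r$-approximation to $z$.

Apply Lemma 4.1 to $z$ and the torus $T$. The roots with $\alpha(z)\in U_r$ are those of $\Psi$, so $C^{(r)}=H$. Also $\operatorname{Ev}(\gamma_{<r}^{-1}z)\subset U_r$.

*Step 3: the remainder.* The element $\gamma_{<r}^{-1}\gamma\in H(F)$ has semisimple part $(\gamma_{<r}^{-1}z)(z^{-1}s)$, a product of two elements of $T(\bar F)$. Hence $\operatorname{Ev}(\gamma_{<r}^{-1}\gamma)\subset U_r$.

The group $H$ is tame and $p$ is pretty good for it. Theorem C gives $\gamma_{<r}^{-1}\gamma\in H_r$, which is (2.1). ∎

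**Proof that (1) implies (5).** Let $H\subset G$ be a tame connected reductive subgroup of maximal rank, and put $\hat H=\pi^{-1}(H)$. Let $E$ be a finite tame extension splitting $\hat H$. Over $E$, the map $\pi$ is an isomorphism on root groups and has a section on split maximal tori. By (M2),
$$\pi(\hat H(E)_r)=H(E)_r .\tag{6.1}$$

Suppose that $\gamma$ has a normal $r$-approximation. Its terms lie in a tame maximal torus $S$, so $H=C^{(r)}$ is tame. Take $E$ to split $\hat S=\pi^{-1}(S)$. By (2.1) and (6.1), $\gamma_{<r}^{-1}\gamma$ has a lift $\hat h\in\hat H(E)_r$.

Then $\hat z=\hat\gamma\hat h^{-1}$ lifts $\gamma_{<r}$. So it lies in $\hat S(E)$ and is central in $\hat H$. By Lemma 3.1,
$$\operatorname{Ev}(\hat\gamma)\subset\operatorname{Ev}(\hat z)\operatorname{Ev}(\hat h)\subset K^\times U_r .$$

Conversely, suppose that $\hat\gamma$ is $r$-tame. The character group of $Z(\hat G)$ is an extension of the free group $X^*(\ker\pi)$ by $X/\mathbb Z\Phi$, so it has no $p$-torsion. Hence $p$ is pretty good for $\hat G$. Let $(\hat\gamma_i)$ be a normal $r$-approximation to $\hat\gamma$ in a tame maximal torus $\hat S$, as in Proposition 6.2. Put $\gamma_i=\pi(\hat\gamma_i)$ and $S=\pi(\hat S)$.

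The element $\gamma_0$ is good of depth $0$, because $\hat G/Z(\hat G)^\circ=G/Z^\circ$. If $i>0$ and $\hat\gamma_i\ne1$, then $\gamma_i\in S_i$ has the same root values as $\hat\gamma_i$. One of these has depth exactly $i$, since $\hat\gamma_i$ is non-central. So $\gamma_i$ is good of depth $i$.

The groups $C^{(r)}$ of the two sequences have the same roots, so they correspond under $\pi$. Now (6.1) and (M1) give (2.1) for $\gamma$. ∎

**Proof of the equivalence.** A lift of a tame element is tame, so (5) implies (3). Also (4) implies (3), by (M1) and (2.1). By Theorem B, each of (2) and (3) implies (a) for all tame maximal tori. So it suffices to assume that (1) fails and to find a tame maximal torus violating (a).

If $p$ divides $|Z/Z^\circ|$, take any tame maximal torus and $\Psi=\Phi$.

Otherwise $p$ is bad. Let $G^*$ be the quasi-split inner form of $G$, and $T^*$ a maximal $F$-torus of a Borel $F$-subgroup. This torus is tame.

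In each irreducible component for which $p$ is bad, choose a simple root that is fixed by all diagram automorphisms and whose coefficient in the highest root is divisible by $p$. Only two types need checking. In Bourbaki's numbering, take $\alpha_2$ in $D_n$. In $E_6$, take $\alpha_2$ for $p=2$ and $\alpha_4$ for $p=3$. Make the same choice in isomorphic components.

Let $\Psi$ be obtained from the base by replacing each chosen root with the lowest root of its component. Then $\Psi$ is $\Gamma$-stable, and $\mathbb Z\Phi/\mathbb Z\Psi$ is finite of order divisible by $p$. So $T^*$ violates (a). This settles the quasi-split case.

Finally, let $k$ be finite. Let $H^*\supset T^*$ be the connected reductive $F$-subgroup with root system $\Phi\cap\mathbb Z\Psi$. It has the same semisimple rank as $G^*$. It contains an elliptic maximal torus $S^*$ that is maximally unramified [Ka, Lemma 3.4.4]. This torus is conjugate to $T^*$ over $F^{\rm un}$, so it is tame. The $\Gamma$-stable set $\Phi(H^*,S^*)$ shows that it violates (a).

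The torus $S^*$ is also elliptic in $G^*$. Elliptic maximal tori transfer to all inner forms [Ko, §10], [Ka, Lemma 3.2.1]. A transfer is an $F$-isomorphism of tori carrying roots to roots. So $G$ contains a tame maximal torus violating (a). ∎
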